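\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arccosh}{arccosh}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathbb F}
\newcommand{\lmin}{\lambda_{\min}}

\title{A quadratic improvement of the convergence rate of semidefinite certificates for local Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The noncommutative sum-of-squares (NPA) hierarchy certifies lower bounds on the ground-state energy of a $k$-local Hamiltonian on $n$ qubits. Its relative error at level $d$ is known to be at most $2^{O(k)}\xi/n$, where $\xi$ is the smallest root of a Krawtchouk polynomial of degree $d+1$. We improve this to $O(k^2\xi(1+\xi)/n^2)$, for qudits of any fixed dimension and with no parity assumption. For qubits at level $(3/4-\eta)n$, the bound drops from $2^{O(k)}\eta^2$ to $O(k^2\eta^4)$. This is optimal up to a factor $\log^2(1/\eta)$ for localities between $\log(1/\eta)$ and $\eta^{-2}$, up to constants. We also prove exactness below level $3n/4$ for gapped Hamiltonians, and show that the upper-bound hierarchy admits no such quadratic improvement. The main step is a bound on the trace norm of every feasible point of the dual program, derived from operator monotonicity of the square root.
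\end{abstract}

\section{Introduction}

The $k$-local Hamiltonian problem asks for the smallest eigenvalue $\lmin(H)$ of a Hermitian operator
\[
H=\sum_{S\subseteq\{1,\dots,n\},\ |S|\le k}H_S,
\]
where $H_S$ involves only the sites in $S$. The problem is QMA-hard for $k\ge2$ \cite{KKR}. Sums of Hermitian squares give a hierarchy of semidefinite programs whose values are lower bounds on $\lmin(H)$ \cite{HM,PNA}. Level $n$ is exact, and the question is how much is lost at a level $d<n$.

The first answers were given independently by Klep, Leijenhorst and Magron \cite{KLM} and by Almasi, Bug\'ar, Rouz\'e and Brown \cite{ABRB}. Let $H$ act on qubits with $\|H\|_\infty\le1$, and let $\xi$ be the smallest root of the Krawtchouk polynomial of degree $d+1$ with parameters $n$ and $4$. Their error bounds are, respectively,
\begin{equation}\label{eq:old}
\tfrac23k(k+2)(1+\sqrt2)^{2k+1}\,\frac\xi n
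\qquad\text{and}\qquad
2k(k+1)(1+\sqrt2)^{k}\,\frac\xi n .
\end{equation}
The first assumes $k\xi/n\le3/8$ and terms of even weight; odd weights are handled with an ancilla. The second assumes $k(k+1)\xi/n\le1/2$. To our knowledge these are the best general bounds available. Both proofs adapt the polynomial kernel method of Fang and Fawzi \cite{FF}, in the form used by Slot and Laurent \cite{SL} on the binary and $q$-ary cubes. The paper \cite{KLM} obtains the same rate for the upper-bound hierarchy of \cite{KMMV}, and leaves the case of qudits open.

In this paper, we replace $\xi/n$ by $\xi(1+\xi)/n^2$ and the exponential function of $k$ by $k^2$. The proof applies in every local dimension. Instead of constructing a kernel, it bounds how far a feasible point of the dual program can be from a density matrix.

\subsection{Main results}

Fix a local dimension $\ell\ge2$ and put $q=\ell^2$. Let $\A=M_\ell(\mathbb C)^{\otimes n}$, with normalized trace $\tr$. A \emph{word} is a tensor product of $n$ Weyl (clock-and-shift) unitaries, taken to be the Pauli matrices and the identity when $\ell=2$. The weight $|a|$ of a word $a$ is its number of non-identity factors. Let $\A_d$ be the span of the words of weight at most $d$, and let $\Sigma_d$ be the cone of sums $\sum_js_j^*s_j$ with $s_j\in\A_d$. A $k$-local Hamiltonian is a Hermitian element of $\A_k$, and the hierarchy of lower bounds is
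\[
\nu_d(H)=\sup\{\lambda: H-\lambda\in\Sigma_d\}.
\]
For $\ell=2$ this is the hierarchy of \cite{KLM,ABRB}. Throughout, $1\le d<n$, and $\xi=\xi^{n,q}_{d+1}$ is the smallest root of the Krawtchouk polynomial of degree $d+1$ with parameters $n$ and $q$.

\begin{theorem}\label{thm:main}
Let $H$ be a $k$-local Hamiltonian with $\|H\|_\infty\le1$, where $2\le k\le2d$. If $k\xi/n\le1$, then
\[
\lmin(H)-\nu_d(H)\le C\,k^2\,\frac{\xi(1+\xi)}{n^2},
\]
where $C$ depends only on $\ell$.
\end{theorem}

The hypothesis on $\xi$ is weaker than those for \eqref{eq:old}. Theorem~\ref{thm:main} follows from three explicit estimates. To state them, set
\[
D_d=\dim\A_d=\sum_{r\le d}\binom nr(q-1)^r,\qquad \beta=1-\frac{D_d}{q^n},
\]
\[
\delta=\max\Big\{0,\ q\Big(1-\frac dn\Big)-1\Big\},\qquad \gamma=\delta+3\sqrt{q/n}.
\]
Thus $\delta$ measures how far $d$ lies below the threshold $(1-1/q)n$, and $\beta$ is the fraction of words of weight greater than $d$.

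\begin{theorem}\label{thm:explicit}
Let $H$ be $k$-local with $\|H\|_\infty\le1$, and put $\varepsilon=\lmin(H)-\nu_d(H)$.
\begin{enumerate}
\item[(a)] If $\gamma\le1/9$, then $\varepsilon\le\cosh(14k\gamma^2/q)-1$.
\item[(b)] If $\beta\le1/4$, then $\varepsilon\le8\beta k^2/d^2$.
\item[(c)] For every integer $1\le m\le d/k$, we have $\varepsilon\le\cosh\big(\frac1m\arccosh\sqrt{D_d/D_{d-mk}}\big)-1$.
\end{enumerate}
\end{theorem}

For qubits with $n\to\infty$ and $d/n\to t=3/4-\eta$, one has \cite{Lev}
\begin{equation}\label{eq:limit}
\frac\xi n\longrightarrow\frac34-\frac t2-\frac12\sqrt{3t(1-t)}=\frac43\eta^2+O(\eta^3).
\end{equation}
The bounds \eqref{eq:old} are then $2^{O(k)}\eta^2$, and are informative only for $k=O(\log(1/\eta))$. Ours is $O(k^2\eta^4)$, and is informative up to $k$ of order $\eta^{-2}$. For $k=2$ and $t=0.73$, the better bound in \eqref{eq:old} tends to about $0.036$, while Remark~\ref{rem:constant} gives less than $10^{-4}$. At $d=\lfloor3n/4\rfloor$ the order improves from $1/n$ to $1/n^2$.

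A spectral gap removes the error altogether. The ground space may be degenerate.

\begin{theorem}\label{thm:gap}
Let $H$ be $k$-local with $\|H\|_\infty\le1$ and no eigenvalue in $(\lmin(H),\lmin(H)+\Delta)$, where $0<\Delta\le1$. If $\gamma\le1/9$ and
\[
\frac dk\sqrt{2\Delta}\ \ge\ \frac{9\gamma^2n}{q}+\log\frac{32}{\Delta},
\]
then $H-\lmin(H)\in\Sigma_{d+k}$.
\end{theorem}

A Hamiltonian with norm $O(n)$ and a constant gap has $\Delta=\Omega(1/n)$ after normalization. For fixed $k$ and $\ell$, the hierarchy is then exact at level $(1-1/q)n-\Omega(n^{3/4})$.

The next result shows that Theorem~\ref{thm:main} is nearly optimal.

\begin{theorem}\label{thm:lower}
There are absolute constants $c,C>0$ with the following property. Let $0<\eta\le1/2$ and $k\ge C\log(1/\eta)$. For all sufficiently large $n$, some $k$-local Hamiltonian $H$ on $n$ qubits with $\|H\|_\infty\le1$ satisfies
\[
\lmin(H)-\nu_d(H)\ge c\min\Big\{1,\frac{k^2\eta^4}{\log^2(1/\eta)}\Big\}
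\qquad\text{for all }d\le(3/4-\eta)n .
\]
\end{theorem}

By \eqref{eq:limit}, no bound $O(k^a(\xi/n)^b)$ can hold with $b>2$, or with $b=2$ and $a<2$.

Finally, consider the upper-bound hierarchy $\mu_d(H)=\inf\{\tr(Hs):s\in\Sigma_d,\ \tr s=1\}$. Its dependence on $k$ also becomes quadratic, but its rate cannot be squared.

\begin{theorem}\label{thm:upper}
Every $k$-local $H$ with $\|H\|_\infty\le1$ satisfies $\mu_d(H)-\lmin(H)\le4k^2\xi/n$. For even $n$, some $2$-local $H$ with $\|H\|_\infty\le1$ satisfies $\mu_d(H)-\lmin(H)\ge(\sqrt{1+\delta}-1)^2/q$.
\end{theorem}

For qubits and fixed $k\ge2$, the worst-case error at level $(3/4-\eta)n$ is therefore $\Theta(\eta^2)$ for $\mu_d$ but $O(\eta^4)$ for $\nu_d$.

\subsection{Proof technique}

A \emph{pseudo-state of level $d$} is a Hermitian $\rho\in\A$ with $\tr\rho=1$ and $\tr(\rho s^*s)\ge0$ for all $s\in\A_d$. The cone $\Sigma_d$ is closed, since the trace of an element equals the trace of its Gram matrix in the word basis. Positive multiples of pseudo-states are dense in the dual cone, as one sees by adding a small multiple of $1$. Hence a Hermitian $A$ lies in $\Sigma_d$ if and only if $\tr(\rho A)\ge0$ for all pseudo-states, and
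\begin{equation}\label{eq:dual}
\nu_d(H)=\inf_\rho\tr(\rho H).
\end{equation}
A pseudo-state with energy below $\lmin(H)$ must have large trace norm $\|\rho\|_1=\tr|\rho|$. We see this by applying a Chebyshev polynomial $T_j$ to the Hamiltonian, a device familiar from approximate ground-space projectors \cite{ALV}.

\begin{lemma}\label{lem:amplify}
Let $H$ be $k$-local with $\|H\|_\infty\le1$, and put $G=1+\lmin(H)-H$. Let $\rho$ be a pseudo-state of level $d$ with $\tr(\rho H)=\lmin(H)-\varepsilon$, where $\varepsilon\ge0$. If $j=1$, or if $j=2m$ with $1\le m\le d/k$, then
\[
T_j(1+\varepsilon)\le\tr(\rho\,T_j(G))\le\|\rho\|_1 .
\]
\end{lemma}

\begin{proof}
The spectrum of $G$ lies in $[-1,1]$, which gives the second inequality. Since $\tr(\rho G)=1+\varepsilon$, the first is an equality for $j=1$.

Let $j=2m$ and let $l$ be the tangent to $T_j$ at $1+\varepsilon$. On $[1,\infty)$ we have $l\le T_j$ by convexity. On $(-\infty,1]$ we have $l(x)\le1+j^2(x-1)\le T_j(x)$. Here the first step uses $l(1)\le1$ and $l'\ge j^2$. The second uses $|T_j'|\le j^2$ on $[-1,1]$ and $T_j\ge1$ on $(-\infty,-1]$. So $T_j-l$ is nonnegative on $\mathbb R$, and is a sum of squares of real polynomials of degree at most $m$. Therefore $T_j(G)-l(G)\in\Sigma_d$, and $\tr(\rho T_j(G))\ge l(1+\varepsilon)=T_j(1+\varepsilon)$.
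\end{proof}

The main work is to prove that $\|\rho\|_1\le e^{O(\gamma^2n)}$. Since $T_j(1+\varepsilon)$ grows like $e^{j\sqrt{2\varepsilon}}$ and $j$ can be of order $n/k$, this gives $\sqrt\varepsilon=O(k\gamma^2)$.

Up to normalization, $\rho$ has the same trace norm as its full moment matrix, which is indexed by all words. Only the block of words of weight at most $d$ is known to be positive. We rescale rows and columns to favor words of low weight. An operator inequality shows that this also moves the \emph{absolute value} of the matrix toward low weights, whatever the signs of its eigenvalues. After a rescaling of size $O(\gamma)$ per site, the positive block carries a constant fraction of the trace norm. The trace norm of that block is its trace, which we can compute.

\subsection{Guide to the paper}

Section~\ref{sec:prelim} fixes notation and bounds $\xi$ from below. Section~\ref{sec:trace} proves the trace-norm estimates, and Section~\ref{sec:main} deduces Theorems~\ref{thm:main} and~\ref{thm:explicit}. Sections~\ref{sec:gap}--\ref{sec:upper} prove the other three theorems, and Section~\ref{sec:outlook} describes what remains open. Appendix~\ref{app} proves two combinatorial lemmas needed only for Theorem~\ref{thm:lower}.

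\section{Preliminaries}\label{sec:prelim}

\subsection{Operators on the matrix algebra}

We regard $\A$ as a Hilbert space with $\langle a,b\rangle=\tr(a^*b)$. The words form an orthonormal basis. Let $\tau$ be the normalized trace on the linear operators on $\A$. For such an operator $W$, write $|W|=(W^*W)^{1/2}$ and $\|W\|_p=(\tau|W|^p)^{1/p}$.

Let $L_a$ and $R_a$ be left and right multiplication by $a$. Let $\Pi_i$ be the orthogonal projection onto the span of the words whose $i$-th factor is the identity, and put $Z=\sum_i\Pi_i$. Thus $Za=(n-|a|)a$ for a word $a$. Let $P$ be the projection onto $\A_d$ and let $Q=1-P$. Both are functions of $Z$, and
\[
\tau(Q)=\beta,\qquad \tau(x^{2Z})=\Big(\frac{x^2+q-1}{q}\Big)^n .
\]
All diagonal entries of $R_a$ in the word basis equal $\tr a$. So for every function $f$,
\begin{equation}\label{eq:factor}
\tau(f(Z)R_a)=\tau(f(Z))\tr a .
\end{equation}
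For a pseudo-state $\rho$, the operator $R_\rho$ is Hermitian and $|R_\rho|=R_{|\rho|}$. Consequently
\[
PR_\rho P\succeq0,\qquad\|R_\rho\|_1=\|\rho\|_1 .
\]

Call an operator \emph{$i$-invariant} if it commutes with $L_u$ for each of the $q$ words $u$ supported on site $i$. These operators form a $*$-algebra, which contains every $R_a$ and every $\Pi_j$ with $j\ne i$. The $q$ projections $L_u\Pi_iL_u^*$ sum to the identity, so
\begin{equation}\label{eq:twirl}
\tau(\Pi_iY)=\tau(Y)/q\qquad\text{for every $i$-invariant }Y.
\end{equation}

\subsection{Krawtchouk polynomials}

Let $w_q(i)=q^{-n}(q-1)^i\binom ni$ for $0\le i\le n$. Let $p_r$ be the Krawtchouk polynomials, scaled to be orthonormal for $w_q$ with $p_r(0)>0$. We use the following standard facts \cite{Lev,SL}. First, $p_r(0)^2=(q-1)^r\binom nr$. Second,
\[
qx\,p_r=\big((q-1)(n-r)+r\big)p_r-a_rp_{r+1}-a_{r-1}p_{r-1},\qquad a_r=\sqrt{(q-1)(r+1)(n-r)}.
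\]
Third, with $g$ ranging over real polynomials,
\begin{equation}\label{eq:variational}
\xi=\min\Big\{\sum_ii\,w_q(i)g(i)^2:\ \deg g\le d,\ \sum_iw_q(i)g(i)^2=1\Big\}.
\end{equation}

\begin{lemma}\label{lem:root}
We have $\xi\ge\beta$ and $\xi\ge\delta^2n/(4q^2)$. If $\xi\le n/2$, then $d>n/100$.
\end{lemma}

\begin{proof}
Let $g=\sum_{r\le d}v_rp_r$ attain \eqref{eq:variational}, so that $\sum_rv_r^2=1$, and put $v_{d+1}=0$. By Cauchy--Schwarz, $w_q(0)g(0)^2\le D_d/q^n=1-\beta$. Hence $\xi\ge\sum_{i\ge1}w_q(i)g(i)^2\ge\beta$. The recurrence gives
\[
q\xi=\sum_{r=0}^d\Big(\sqrt{(q-1)(n-r)}\,v_r-\sqrt{r+1}\,v_{r+1}\Big)^2 .
\]
By the triangle inequality, $\sqrt{q\xi}\ge\sqrt{(q-1)(n-d)}-\sqrt d$. If $\delta>0$, then $(q-1)(n-d)-d=\delta n$, so the right side is at least $\delta n/(2\sqrt{qn})$. If $d\le n/100$, the same inequality gives $\sqrt{\xi/n}\ge\sqrt{0.75\cdot0.99}-0.05>0.8$.
\end{proof}

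\section{Trace norms of pseudo-states}\label{sec:trace}

\subsection{A one-site inequality}

For $x,y\ge1$ define
\[
\omega(x,y)=\frac{x}{\sqrt{(x^2+q-1)(y^2+q-1)}} .
\]

\begin{lemma}\label{lem:site}
Let $Y$ be $i$-invariant, let $x,y\ge1$, and put $W=x^{\Pi_i}Yy^{\Pi_i}$. Then
\[
\tau(\Pi_i|W^*|)\ge\omega(x,y)\|W\|_1 .
\]
\end{lemma}

\begin{proof}
Put $X=x^{\Pi_i}$. Since $y^{2\Pi_i}\succeq1\succeq x^{-2}X^2$,
\[
WW^*=XYy^{2\Pi_i}Y^*X\succeq X|Y^*|^2X\succeq x^{-2}\big(X|Y^*|X\big)^2 .
\]
The square root is operator monotone, so $|W^*|\succeq x^{-1}X|Y^*|X$. (This step is essentially Hansen's inequality \cite{Hansen} for the square root.) As $|Y^*|$ is $i$-invariant, \eqref{eq:twirl} yields
\begin{equation}\label{eq:numerator}
\tau(\Pi_i|W^*|)\ge x\,\tau(\Pi_i|Y^*|)=\frac xq\|Y\|_1 .
\end{equation}
By polar decomposition, $Y=|Y^*|^{1/2}U|Y|^{1/2}$ with $U$ unitary. H\"older's inequality and \eqref{eq:twirl} give
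\[
\|W\|_1\le\big\|x^{\Pi_i}|Y^*|^{1/2}\big\|_2\,\big\||Y|^{1/2}y^{\Pi_i}\big\|_2
=\frac{\sqrt{(x^2+q-1)(y^2+q-1)}}{q}\,\|Y\|_1 .
\]
Together with \eqref{eq:numerator}, this proves the claim.
\end{proof}

Note that $\omega(x,x)>1/q$ exactly when $1<x<q-1$. In this range the lemma gives a strict bias toward the identity on site $i$, with no positivity assumption on $Y$. The range is nonempty because $q>2$.

Now fix a pseudo-state $\rho$ of level $d$ and define
\[
F(x,y)=\|x^ZR_\rho\,y^Z\|_1>0 .
\]
Then $F(1,1)=\|\rho\|_1$, and taking adjoints shows that $F(x,y)=F(y,x)$.

\begin{lemma}\label{lem:growth}
For $1\le u\le v$ and $y\ge1$, we have $F(v,y)\ge(v/u)^{n\omega(u,y)}F(u,y)$.
\end{lemma}

\begin{proof}
Let $W=u^ZR_\rho y^Z$. For each $i$ we can write $W=u^{\Pi_i}Yy^{\Pi_i}$, where $Y=u^{Z-\Pi_i}R_\rho y^{Z-\Pi_i}$ is $i$-invariant. Summing Lemma~\ref{lem:site} over $i$ shows that $Z$ has mean at least $n\omega(u,y)$ in the state $|W^*|/\|W\|_1$. Write $W=|W^*|U$ with $U$ unitary. By Jensen's inequality in this state,
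\[
F(v,y)=\big\|(v/u)^Z|W^*|\big\|_1\ge\tau\big((v/u)^Z|W^*|\big)\ge(v/u)^{n\omega(u,y)}\|W\|_1 .\qedhere
\]
\end{proof}

\subsection{Levels below and near the threshold}

\begin{lemma}\label{lem:trace}
Suppose that $h>0$ and $x\ge e^h$ satisfy
\begin{equation}\label{eq:condition}
e^{-h}\frac{x}{x^2+q-1}\ge1-\frac dn+\frac1{hn}.
\end{equation}
Then every pseudo-state of level $d$ has $\|\rho\|_1\le4\exp(n(x-1)^2/q)$. In particular,
\[
\|\rho\|_1\le4\exp(9\gamma^2n/q)\qquad\text{if }\gamma\le1/9 .
\]
\end{lemma}

\begin{proof}
Let $W=x^ZR_\rho x^Z$ and $u=xe^{-h}\ge1$. Then $\omega(u,x)$ is at least the left side of \eqref{eq:condition}. On the range of $Q$ we have $Z<n-d$, so Lemma~\ref{lem:growth} gives
\[
\|QW\|_1=\|Qe^{hZ}u^ZR_\rho x^Z\|_1\le e^{h(n-d)}F(u,x)\le e^{h(n-d-n\omega(u,x))}F(x,x)\le e^{-1}F(x,x).
\]
Since $W$ is Hermitian, $\|PWQ\|_1\le\|WQ\|_1=\|QW\|_1$. The block $PWP=x^ZPR_\rho Px^Z$ is positive semidefinite. By \eqref{eq:factor}, its trace norm is $\tau(Px^{2Z})\le\tau(x^{2Z})$. From $W=PWP+QW+PWQ$ and $1-2/e>1/4$ we obtain
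\begin{equation}\label{eq:Fupper}
\log F(x,x)\le\log4+\log\tau(x^{2Z})=\log4+n\int_1^x\frac{2z\,dz}{z^2+q-1}.
\end{equation}

For a bound in the other direction, let $1\le z\le z'$. Two applications of Lemma~\ref{lem:growth} and the symmetry of $F$ give
\[
F(z',z')\ge(z'/z)^{n\omega(z,z')+n\omega(z,z)}F(z,z).
\]
Multiply these inequalities along a partition of $[1,x]$ and let its mesh tend to zero. The result is
\begin{equation}\label{eq:Flower}
\log F(x,x)\ge\log\|\rho\|_1+n\int_1^x\frac{2\,dz}{z^2+q-1}.
\end{equation}
Comparing \eqref{eq:Fupper} and \eqref{eq:Flower} proves the first claim:
\[
\log\frac{\|\rho\|_1}{4}\le n\int_1^x\frac{2(z-1)}{z^2+q-1}\,dz\le\frac{n(x-1)^2}{q}.
\]

If $\gamma\le1/9$, take $h=\sqrt{q/n}$ and $x=1+3\gamma$. Then $e^h\le1+9h\le x\le4/3$. Since $q\ge4$,
\[
\frac{qx}{x^2+q-1}\ge\frac{4x}{x^2+3}=1+\frac{(x-1)(3-x)}{x^2+3}\ge1+\frac{15}{43}(x-1)\ge1+\gamma .
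\]
Moreover $e^{-h}(1+\gamma)\ge1+\gamma-2h=1+\delta+h\ge q\big(1-\frac dn+\frac1{hn}\big)$. Thus \eqref{eq:condition} holds.
\end{proof}

\subsection{Levels above the threshold}

\begin{lemma}\label{lem:above}
If $\beta\le1/4$, every pseudo-state of level $d$ has $\|\rho\|_1\le1+8\beta$.
\end{lemma}

\begin{proof}
Write $\rho=\rho_+-\rho_-$ for the positive and negative parts, and put $b=\tr\rho_-$. Let $E$ be the negative spectral projection of $R_\rho$, so that $ER_\rho=R_\rho E=-R_{\rho_-}$. Expanding $P=1-Q$ and using \eqref{eq:factor} gives
\[
0\le\tau(EPR_\rho P)=-b+2\beta b+\tau(EQR_\rho Q).
\]
The last term is at most $\tau(QR_{\rho_+}Q)=\beta(1+b)$. Hence $b\le\beta/(1-3\beta)\le4\beta$. The claim follows from $\|\rho\|_1=1+2b$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:explicit}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
By \eqref{eq:dual}, it suffices to bound the number $\varepsilon$ in Lemma~\ref{lem:amplify} for each pseudo-state. For (a) and (b), take $j=\max\{1,2\lfloor d/k\rfloor\}\ge d/k$.

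(a) We have $\gamma^2n/q\ge9$, so Lemmas~\ref{lem:amplify} and~\ref{lem:trace} give
\[
j\arccosh(1+\varepsilon)\le\arccosh\|\rho\|_1\le\log8+\frac{9\gamma^2n}{q}\le\frac{10\gamma^2n}{q}.
\]
Also $d/n\ge1-(1+\delta)/q\ge13/18$. Hence $\arccosh(1+\varepsilon)\le14k\gamma^2/q$.

(b) Lemmas~\ref{lem:amplify} and~\ref{lem:above} give $1+j^2\varepsilon\le T_j(1+\varepsilon)\le1+8\beta$.

(c) We compare dimensions, in the spirit of \cite{BGP}. Let $r=T_m(G)$ and let $P'$ project onto $\A_{d-mk}$. The operator $R_rP'$ is a contraction with range in $\A_d$, so $R_rP'R_r\preceq P$. Pair both sides with $PR_\rho P\succeq0$ and use \eqref{eq:factor}. This gives $\tau(P')\tr(\rho r^2)\le\tau(P)$. Since $T_{2m}=2T_m^2-1$, Lemma~\ref{lem:amplify} yields
\[
T_m(1+\varepsilon)^2\le\tr(\rho r^2)\le D_d/D_{d-mk}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All implied constants depend only on $q$. Since $\xi\le n/k\le n/2$, Lemma~\ref{lem:root} gives $d>n/100$. If $\beta\le1/4$, then part (b) and $\beta\le\xi$ show that the error is $O(k^2\xi/n^2)$.

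Assume now that $\beta>1/4$. Then $\xi>1/4$, and Lemma~\ref{lem:root} gives
\[
\gamma^2\le2\delta^2+18q/n=O(\xi/n).
\]
If $\gamma\le1/9$, the argument of $\cosh$ in part (a) is $O(k\xi/n)=O(1)$. The error is therefore $O(k^2\xi^2/n^2)$.

If $\gamma>1/9$, then $\xi/n=\Omega(1)$ and $k=O(1)$, so it suffices to show that the error is $O(1)$. For $k\le d$, use part (c) with $m=1$. Since $D_r/D_{r-1}\le qn/r$,
\[
(1+\varepsilon)^2\le\frac{D_d}{D_{d-k}}\le(qn)^k\frac{(d-k)!}{d!}\le\Big(\frac{eqn}{d}\Big)^k=O(1).
\]
For $d<k\le2d$ we have $n<100k=O(1)$. Every word $a$ of weight at most $2d$ is a product of two words in $\A_d$, so $|\tr(\rho a)|\le1$ by Cauchy--Schwarz. Hence $|\tr(\rho H)|\le q^n=O(1)$.
\end{proof}

\begin{remark}\label{rem:constant}
The general form of Lemma~\ref{lem:trace} gives better constants for large $n$. Take qubits, fix $k$, and let $d/n\to t$. If $x>1$ and $x/(x^2+3)>1-t$, then \eqref{eq:condition} eventually holds with $h=n^{-1/2}$. Since $j/n\to2t/k$, the proof of part (a) gives
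\[
\limsup_{n\to\infty}\big(\lmin(H)-\nu_d(H)\big)\le\cosh\Big(\frac{k(x-1)^2}{8t}\Big)-1 .
\]
For $t=0.73$ we may take $x=1.2$, which gives the value quoted in the introduction. For $t=3/4-\eta$ with $\eta\to0$, we may take $x=1+8\eta+O(\eta^2)$. By \eqref{eq:limit}, the bound is then $(32+o(1))k^2(\lim\xi/n)^2$.
\end{remark}

\section{Proof of Theorem~\ref{thm:gap}}\label{sec:gap}

Put $\Lambda=4\exp(9\gamma^2n/q)$, $m=\lfloor d/k\rfloor$, $j=2m+1$, $c=1+\Delta/2$ and $r=1-\Delta/2$. Define
\[
f(x)=\frac{T_j((c-x)/r)}{T_j(c/r)},\qquad p(x)=\frac{1-f(x)}{x}.
\]
Since $f(0)=1$, the function $p$ is a polynomial of degree $2m$. We have $T_j(c/r)\ge\frac12e^{j\sqrt{2\Delta}}$ and $j\ge d/k$. The hypothesis therefore gives $|f|\le\Delta/(4\Lambda)\le1/4$ on $[\Delta,2]$.

We claim that $p\ge1/4$ on $\mathbb R$. On $[\Delta,2]$ we have $p\ge3/8$. On $(-\infty,\Delta]$ the function $f$ is convex, so $p\ge p(\Delta)$. On $[2,2c]$ we have $f\le0$, so $p\ge1/3$. For $x\ge2c$, monotonicity of $T_j(y)/y$ on $[1,\infty)$ gives $-f(x)\ge(x-c)/c$, so $p\ge1/c$. Thus $p-1/4$ is a sum of squares of polynomials of degree at most $m$.

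The spectrum of $H_0=H-\lmin(H)$ lies in $\{0\}\cup[\Delta,2]$. Let $E$ equal $f(H_0)H_0^{-1}$ on the range of $H_0$ and zero on its kernel. Then $\|E\|_\infty\le1/(4\Lambda)$. By Lemma~\ref{lem:trace}, every pseudo-state is nonnegative on $\frac14+E$, so $\frac14+E\in\Sigma_d$. Also $p(H_0)-\frac14\in\Sigma_d$. Therefore
\[
H_0=H_0\big(p(H_0)+E\big)H_0\in\Sigma_{d+k},
\]
which proves the theorem.

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We encode an unsatisfiable system of parity equations into commuting Pauli words. A list-decodable code ensures that operators in $\A_d$ reach few products of the encoded variables. A variant of Kitaev's clock \cite{KSV} then lowers the locality. Other lower bounds for noncommutative sums of squares based on parity constraints appear in \cite{KN}.

\subsection{Parity equations and codes}

We identify subsets of $\{1,\dots,m\}$ with vectors in $\F_2^m$. The following two lemmas are proved in Appendix~\ref{app}.

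\begin{lemma}\label{lem:xor}
There are constants $c_0\in(0,1)$ and $\Gamma\in\mathbb N$ such that the following holds for all large $m$. There are $M=\Gamma m$ three-element sets $S_e$, signs $b_e$, and a function $\psi:\F_2^m\to\mathbb R$ such that:
\begin{enumerate}
\item[(i)] every $y\in\{\pm1\}^m$ violates at least $M/4$ of the equations $\prod_{j\in S_e}y_j=b_e$;
\item[(ii)] $\psi(0)=1$, and $b_e\psi(S_e)\ge0.99$ for all $e$;
\item[(iii)] $(\psi(S+S'))_{S,S'\in A}\succeq0$ for every $A\subseteq\F_2^m$ with $|A|\le2^{3c_0m}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:code}
There is a constant $C_0$ with the following property. Let $0<\eta\le1/2$, let $m$ be large in terms of $\eta$, and let $N\ge1024m/\eta^2$. Then some linear map $\mathcal C:\F_2^m\to(\F_2^2)^N$ satisfies:
\begin{enumerate}
\item[(i)] the image of each unit vector has at most $C_0\log(1/\eta)N/m$ nonzero symbols;
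\item[(ii)] each Hamming ball of radius $(3/4-\eta/2)N$ contains $\mathcal C(S)$ for at most $2^{c_0m}$ vectors $S$.
\end{enumerate}
\end{lemma}

\subsection{The Hamiltonian}

Put $K=3+6144\,C_0\eta^{-2}\log(1/\eta)$ and $L=1+\lceil K/\lfloor k/4\rfloor\rceil$. Let $B=B_0L$, where the absolute constant $B_0\in\mathbb N$ is large enough that $\Gamma\log_2(2BL)\le c_0B$. Let $N=\lfloor(1-\eta/2)n/2\rfloor$, and let $m$ be the largest multiple of $B$ not exceeding $\eta^2N/1024$. For large $n$,
\begin{equation}\label{eq:parameters}
N/m\le2048/\eta^2,\qquad d/2\le(3/4-\eta/2)N,\qquad(2BL)^{M/B}\le2^{c_0m}.
\end{equation}

The \emph{data} qubits consist of $N$ pairs and $m$ single qubits. For $s\in\F_2^2$ let $\theta(s)=(\sigma_X\otimes\sigma_X)^{s_1}(\sigma_Z\otimes\sigma_Z)^{s_2}$. For $S\in\F_2^m$ let
\[
g^S=\bigotimes_{i=1}^N\theta(\mathcal C(S)_i)\otimes\bigotimes_{j=1}^m\sigma_Z^{S(j)} .
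\]
The $g^S$ are mutually orthogonal signed words, and $g^Sg^{S'}=g^{S+S'}$. Up to sign, $w_e=b_eg^{S_e}$ is a product of at most $K$ factors, each of the form $\theta(s)$ on a pair or $\sigma_Z$ on a single qubit. All factors of this form commute. Grouping them, we write $w_e=z_{e,1}\cdots z_{e,L}$, where the $z_{e,t}$ are signed words of weight at most $k/2$. They commute with each other and with every $g^S$.

Partition the equations into $M/B$ groups of size $B$. Give each group $\mathcal G$ a register of $\lceil\log_2(BL)\rceil$ qubits. In it, choose orthonormal vectors $o$ and $f_{e,t}$ for $e\in\mathcal G$ and $0<t<L$. Put $f_{e,0}=f_{e,L}=B^{-1/2}o$. Then $P_{\mathcal G}=\sum_{e\in\mathcal G}\sum_{t=1}^Lf_{e,t}f_{e,t}^*$ is the projection onto the span of these vectors. Define
\[
a_{e,t}=1\otimes f_{e,t}^*-z_{e,t}\otimes f_{e,t-1}^*,\qquad
H_{\mathcal G}=1-P_{\mathcal G}+\frac14\sum_{e\in\mathcal G}\sum_{t=1}^La_{e,t}^*a_{e,t}.
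\]
Let $H$ be the average of the $H_{\mathcal G}$, so that $0\preceq H\preceq1$. Each register has $O(\log(1/\eta))$ qubits, so $H$ is $k$-local when $C$ is large. By \eqref{eq:parameters}, at most $2N+2m\le n$ qubits are used. The others are left idle.

To bound $\lmin(H)$, fix joint eigenvalues of all $z_{e,t}$ and $g^S$. Suppose that a fraction $v>0$ of the equations in $\mathcal G$ have $w_e=-1$. For a unit vector $\zeta$ in the range of $P_{\mathcal G}$, put
\[
u_{e,t}=z_{e,1}\cdots z_{e,t}\,f_{e,t}^*\zeta,\qquad E_e=\sum_{t=1}^L|u_{e,t}-u_{e,t-1}|^2,\qquad E=\sum_{e\in\mathcal G}E_e=4\zeta^*H_{\mathcal G}\zeta .
\]
The number $u_{e,0}=u_0$ does not depend on $e$, and $u_{e,L}=w_eu_0$. Cauchy--Schwarz gives $|u_{e,t}-u_0|^2\le LE_e$. Taking $t=L$ and summing over the violated equations gives $4vB|u_0|^2\le LE$. Hence
\[
1=\sum_{e\in\mathcal G}\sum_{t=1}^L|u_{e,t}|^2\le2BL|u_0|^2+2L^2E\le\frac{5L^2E}{2v}.
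\]
Thus $H_{\mathcal G}\succeq v/(10L^2)$ on this joint eigenspace. By Lemma~\ref{lem:xor}(i), the average of $v$ over the groups is at least $1/4$. Therefore
\begin{equation}\label{eq:true}
\lmin(H)\ge\frac1{40L^2}.
\end{equation}

\subsection{The pseudo-state}

Let $p_e=(1-w_e)/2$ and $U_{e,t}=z_{e,1}\cdots z_{e,t}\exp(\mathrm i\pi tp_e/L)$, so that $U_{e,0}=U_{e,L}=1$. Put
\[
J_{\mathcal G}=\frac1{\sqrt{BL}}\sum_{e\in\mathcal G}\sum_{t=1}^LU_{e,t}\otimes f_{e,t}.
\]
Then $(1\otimes f_{e,t}^*)J_{\mathcal G}=U_{e,t}/\sqrt{BL}$ for $0\le t\le L$. It follows that $J_{\mathcal G}$ is an isometry and that
\[
J_{\mathcal G}^*H_{\mathcal G}J_{\mathcal G}=\sin^2\Big(\frac{\pi}{2L}\Big)\frac1B\sum_{e\in\mathcal G}p_e .
\]
Let $J$ apply every $J_{\mathcal G}$ and put the idle qubits in a fixed state. Each $U_{e,t}$ is a combination of at most two words. So $J=\sum_{a\in\Omega}a\otimes\zeta_a$ for some vectors $\zeta_a$ and some set $\Omega$ of data words, with $|\Omega|\le(2BL)^{M/B}\le2^{c_0m}$.

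On the data qubits let $\rho_0=\sum_S\psi(S)g^S$. Define $\rho$ by $\tr(\rho X)=\tr(\rho_0J^*XJ)$. It is Hermitian and has trace one. All the data operators in $J$ and $H$ commute, and $\tr(\rho_0p_e)\le1/200$. Hence
\begin{equation}\label{eq:pseudo}
\tr(\rho H)\le\frac{\pi^2}{800L^2}<\frac1{80L^2}.
\end{equation}

It remains to check that $\rho$ has level $d$. For $s\in\A_d$ we have $J^*s^*sJ=\sum_\zeta s_\zeta^*s_\zeta$, where $s_\zeta=(1\otimes\zeta^*)sJ$ and $\zeta$ runs over an orthonormal basis of the non-data qubits. Sort the words of $s_\zeta$ by cosets of the group $\{g^S\}$, ignoring phases:
\[
s_\zeta=\sum_bb\sum_{S\in A_b}\lambda_{b,S}\,g^S,\qquad\lambda_{b,S}\ne0 .
\]
If $S\in A_b$, then $bg^Sa$ has weight at most $d$ for some $a\in\Omega$. Its weight is then at most $d/2$ on the first qubits of the pairs, or on the second qubits. So $\mathcal C(S)$ lies in one of $2|\Omega|$ balls of radius $d/2$ determined by $b$. By \eqref{eq:parameters} and Lemma~\ref{lem:code}, $|A_b|\le2|\Omega|2^{c_0m}\le2^{3c_0m}$. Cross terms between different cosets vanish against $\rho_0$. Lemma~\ref{lem:xor}(iii) now gives
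\[
\tr(\rho_0s_\zeta^*s_\zeta)=\sum_b\sum_{S,S'\in A_b}\overline{\lambda_{b,S}}\,\lambda_{b,S'}\,\psi(S+S')\ge0 .
\]
Thus $\rho$ is a pseudo-state of level $d$. By \eqref{eq:true} and \eqref{eq:pseudo}, the error is at least $1/(80L^2)$. Since $L=O(\max\{1,K/k\})$, the theorem follows.

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

For the first claim we use a qudit version of the kernels of \cite{KLM,ABRB}. Let $g$ attain \eqref{eq:variational}, and put $\Phi(y)=q^{-n}\sum_ug(|u|)\,u^*yu$, where $u$ runs over all words. Each word $a$ satisfies $u^*au=\chi_a(u)a$, where $\chi_a$ is a character that is nontrivial on exactly the sites where $a$ acts. The function $g(|u|)$ is a sum of functions of at most $d$ factors of $u$. So $\Phi(a)=0$ for $|a|>d$, and $\Phi$ maps into $\A_d$. Using $\sum_bb^*Xb=q^n\tr X$, with the sum over all words, we get
\[
s:=\sum_b\Phi(by)^*\Phi(by)=q^{-n}\sum_ug(|u|)^2u^*y^*yu\in\Sigma_d .
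\]
Choose $y^*y=\ell^nvv^*$, where $v$ is a unit ground state. Then $\tr s=1$ and $\tr(Hs)=\sum_iw_q(i)g(i)^2f(i)$, where $f(i)$ is the mean of $v^*uHu^*v$ over the words $u$ of weight $i$.

The mean of $\chi_a$ over these words is $p_{|a|}(i)/p_{|a|}(0)$. So $f$ is a real polynomial of degree at most $k$, with $f(0)=\lmin(H)$ and $|f|\le1$ on $\{0,\dots,n\}$. As in \cite{EZ}, Markov's inequality for polynomials shows that $M=\max_{[0,n]}|f'|$ satisfies $M\le\frac{2k^2}{n}(1+M/2)$. If $2k^2\le n$, this gives $f(i)-f(0)\le4k^2i/n$. If $2k^2>n$, the same bound holds at integers because $|f|\le1$ there. Hence $\tr(Hs)-\lmin(H)\le4k^2\xi/n$.

For the second claim, pair up the sites. Let $E_i\in\A$ project onto a fixed maximally entangled state of the pair containing $i$. Put $H=\frac1n\sum_i(1-E_i)$, so that $\lmin(H)=0$. We have $\Pi_i(y)=\frac1q\sum_uuyu^*$, summed over the words on site $i$, and $E_iu^*E_i=0$ for $u\ne1$. It follows that $\|\Pi_i(sE_i)\|^2=\|sE_i\|^2/q$ in the Hilbert space $\A$. So every unit vector $s\in\A_d$ satisfies
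\[
\|\Pi_is\|\le q^{-1/2}+\|s(1-E_i)\| .
\]
Take root mean squares over $i$ and use $\langle s,Zs\rangle\ge n-d$. This gives $\sqrt{1-d/n}\le q^{-1/2}+\sqrt{\tr(Hs^*s)}$. Every feasible point for $\mu_d$ is a convex combination of such $s^*s$, so the claim follows.

\section{Discussion and outlook}\label{sec:outlook}

For qubits at level $(3/4-\eta)n$ and large $n$, Theorems~\ref{thm:main} and~\ref{thm:lower} place the worst-case relative error between $\Omega(k^2\eta^4/\log^2(1/\eta))$ and $O(k^2\eta^4)$, provided $\log(1/\eta)\lesssim k\lesssim\eta^{-2}$. We have not removed the logarithm. We also have not proved that the exponent $4$ is optimal for a fixed locality such as $k=2$, since the clock registers use logarithmically many qubits.

Like \eqref{eq:old}, our bounds become small only at levels linear in $n$, where the semidefinite program is larger than the Hamiltonian matrix. They measure the strength of the certificates and do not give a faster algorithm. Theorem~\ref{thm:lower} shows that guarantees at much lower levels need further assumptions on $H$.

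Lemma~\ref{lem:site} gives no bias when $q=2$. The argument therefore says nothing about the binary cube near level $n/2$. It would be interesting to find an analogous inequality for fermionic hierarchies, or for the swap-operator hierarchy discussed in \cite{KLM}.

\appendix
\section{Proofs of Lemma~\ref{lem:xor} and Lemma~\ref{lem:code}}\label{app}

We use the following theorem of Grigoriev \cite{Gri} and Schoenebeck \cite{Sch} on random 3XOR. There are constants $\alpha\in(0,1)$ and $\Gamma\in\mathbb N$ such that, for all large $m$, some system of $\Gamma m$ equations has property (i) of Lemma~\ref{lem:xor} and admits a function $\varphi:\F_2^m\to[-1,1]$ with
\[
\varphi(0)=1,\qquad\varphi(S_e)=b_e,\qquad(\varphi(S+S'))_{|S|,|S'|\le\alpha m}\succeq0 .
\]
By translation, $(\varphi(S+S'))$ is positive semidefinite on every set of diameter at most $\alpha m$. We pass from small diameter to small cardinality by a random restriction, as in size lower bounds for proof systems \cite{LN}.

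\begin{proof}[Proof of Lemma~\ref{lem:xor}]
Put $\kappa=1/400$ and $c_0=\kappa\alpha/9$. Let $I$ contain each coordinate independently with probability $\kappa$, and define
\[
\psi_0(S)=(1-\kappa)^{|S|}\varphi(S)=\mathbb E_I\big[\mathbf 1_{S\cap I=\emptyset}\,\varphi(S)\big].
\]
Let $|A|\le2^{3c_0m}$. For fixed $I$, the matrix $(\mathbf 1_{(S+S')\cap I=\emptyset}\,\varphi(S+S'))_{S,S'\in A}$ is block diagonal, with blocks indexed by $S\cap I$. Except with probability $|A|^2e^{-\kappa\alpha m}$, every block has diameter at most $\alpha m$, and then the matrix is positive semidefinite. Its eigenvalues are always at least $-|A|$. So for large $m$, the eigenvalues of $(\psi_0(S+S'))_{S,S'\in A}$ are at least
\[
-|A|^3e^{-\kappa\alpha m}\ge-(2/e)^{\kappa\alpha m}\ge-\kappa .
\]
Thus $\psi(S)=(1-\kappa)\psi_0(S)+\kappa\mathbf 1_{S=0}$ satisfies (iii). It satisfies (ii) because $(1-\kappa)^4\ge0.99$.
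\end{proof}

The next proof applies Wootters' argument for random linear codes \cite{Woo} to a sparse generator matrix.

\begin{proof}[Proof of Lemma~\ref{lem:code}]
Choose $\vartheta>0$, depending only on $c_0$, so that at most $2^{c_0m/2}$ vectors of $\F_2^{2m}$ have weight at most $\vartheta m$. Put $t=\vartheta^{-1}\log(10/\eta)$. Let $\mathcal C:\F_2^{2m}\to(\F_2^2)^N$ have independent matrix entries, each equal to $1$ with probability $t/m$.

For $u\in\F_2^2\setminus\{0\}$ put $\chi_{i,u}(S)=(-1)^{u\cdot\mathcal C(S)_i}$. Then $0\le\mathbb E\chi_{i,u}(S)\le e^{-2t|S|/m}$. Let $A$ range over the subsets of $\F_2^{2m}$ with $|A|>2^{c_0m}$, and let $\chi_{i,u}(A)$ be the mean of $\chi_{i,u}$ on $A$. Expanding the square gives, for large $m$,
\[
\mathbb E\,\chi_{i,u}(A)^2\le2^{-c_0m/2}+\eta^2/100\le(\eta/8)^2 .
\]
Fix $u$ and let $\epsilon_i$ be independent uniform signs. Symmetrization, the contraction principle and the sub-Gaussian maximal inequality \cite[Chapters 2 and 11]{BLM} give, in turn,
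\begin{align*}
\mathbb E\max_A\sum_i\big(|\chi_{i,u}(A)|-\mathbb E|\chi_{i,u}(A)|\big)
&\le2\,\mathbb E\max_A\sum_i\epsilon_i|\chi_{i,u}(A)|\\
&\le2\,\mathbb E\max_S\sum_i\epsilon_i\chi_{i,u}(S)\le4\sqrt{Nm}\le\frac{\eta N}{8}.
\end{align*}
Hence $X=\max_A\sum_{u\ne0}\sum_i|\chi_{i,u}(A)|$ has mean at most $3\eta N/4$. So $X<2\eta N$ with probability at least $5/8$.

Suppose that for every $S$ in some such $A$, the codeword $\mathcal C(S)$ agrees with a fixed vector $a$ in at least $(1/4+\eta/2)N$ positions. We have
\[
4\cdot\mathbf 1_{\mathcal C(S)_i=a_i}=1+\sum_{u\ne0}(-1)^{u\cdot a_i}\chi_{i,u}(S).
\]
Summing over $i$ and averaging over $A$ gives $X\ge2\eta N$. So (ii) holds with probability at least $5/8$.

The image of a unit vector has expected weight at most $2tN/m$. With probability at least $1/2$, the average of these $2m$ weights is at most $4tN/m$. In that case at least $m$ of them are at most $8tN/m$. Choose $\mathcal C$ for which both events occur, and restrict it to those $m$ coordinates.
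\end{proof}

\end{document}
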